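\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\tr}{\triangleright}

\title[Lie algebroids from the chain rule]{Lie Algebroids for Foliations of Prescribed Vanishing Order, from the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Hung, Ko, and Qi constructed a left-symmetric algebroid whose
anchor image consists of the vector fields on \(\R^n\) that vanish to
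order \(k\) at the origin. We give a short proof of their theorem.
Their product is a directional derivative on \((\R^n)^{k+1}\), and the
chain rule shows that its associator is minus a Hessian.
\end{abstract}

\maketitle

\section{Introduction}

Androulidakis and Zambon \cite{AZ} asked whether every singular
foliation is locally the anchor image of a Lie algebroid of finite
rank; see also the survey of Laurent-Gengoux, Louis, and Ryvkin
\cite{LGLR}. This note concerns a basic family of test cases.

Fix \(n,k\geq1\) and put \(V=\R^n\). Write \(\mathcal I_0\) for the
sheaf of smooth functions vanishing at the origin, \(\mathfrak X_V\)
for the sheaf of smooth vector fields, and
\[
\mathcal F_k=\mathcal I_0^k\,\mathfrak X_V .
\]
Hadamard's lemma shows that the coordinates generate \(\mathcal I_0\).
Hence the sheaf \(\mathcal F_k\) is generated by the vector fields
\(x^\alpha\partial_j\), where \(x^\alpha\) is a monomial of degree
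\(k\) and \(1\leq j\leq n\).

\begin{question}
Does \(\mathcal F_k\) come from a Lie algebroid of finite rank?
\end{question}

The action of \(\mathfrak{gl}(V)\) settles the case \(k=1\), and the
case \(n=k=2\) was posed in \cite{LGLR}. Davis, Hung, Ko, and Qi
\cite{DHKQ} recently showed that the answer is yes for all \(n\) and
\(k\). We refer to their introduction for the earlier almost Lie
algebroid of Louis and for the relation with a problem of Lerman and
Louis \cite{LL}. They work on the bundle
\[
A=S^kT^*V\otimes TV,
\qquad
\rho(a)(x)=a_x(x,\ldots,x),
\]
where a section \(a\) assigns to each \(x\in V\) a symmetric
\(k\)-linear map \(a_x\colon V^k\to V\). Their main theorem states that
an explicit product \(\tr\) makes \((A,\rho)\) a left-symmetric
algebroid. To prove it, they split left multiplication into a
derivative and a tensorial operator, establish a product rule and
three commutator identities, and combine these to show that a
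curvature vanishes. We know of no other proof in the literature.

We prove the same theorem without splitting the product. We treat the
base point and the \(k\) arguments of a section alike, so that a
section becomes a map \(V^{k+1}\to V\). Then \(a\tr b\) is the
derivative of \(b\) along a vector field \(\widehat a\) on
\(V^{k+1}\), and the chain rule gives
\[
(a\tr b)\tr c-a\tr(b\tr c)=-\,d^2c(\widehat a,\widehat b).
\]
Left-symmetry is thus the symmetry of second derivatives.

The bundle, the anchor, the product, and the theorem are due to
\cite{DHKQ}; our contribution is the proof in
Sections~\ref{sec:lift} and~\ref{sec:proof}. It is modeled on the
classical Hessian argument showing that vector fields on a vector
space form a left-symmetric algebra (see \cite{Burde}). It also uses
the compatibility of directional derivatives with non-invertible
linear maps, a principle familiar from the theory of B-series
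\cite{MMMV}.

\section{The left-symmetric algebroid}

\subsection{The product}

We use the terminology of Liu, Sheng, Bai, and Chen \cite{LSBC}.

\begin{defn}
A \emph{left-symmetric algebroid} is a vector bundle \(A\to M\) with a
bundle map \(\rho\colon A\to TM\) and an \(\R\)-bilinear product
\(\tr\) on \(\Gamma(A)\) such that, for all \(a,b,c\in\Gamma(A)\) and
\(f\in C^\infty(M)\),
\begin{equation}\label{eq:Leibniz}
(fa)\tr b=f(a\tr b),
\qquad
a\tr(fb)=f(a\tr b)+\rho(a)[f]\,b,
\end{equation}
and \(\Ass(a,b,c)=(a\tr b)\tr c-a\tr(b\tr c)\) is symmetric in \(a\)
and \(b\).
\end{defn}

\begin{propn}[\cite{LSBC}]\label{propn:Lie}
On a left-symmetric algebroid, the commutator
\([a,b]_A=a\tr b-b\tr a\) is a Lie algebroid bracket with anchor
\(\rho\).
\end{propn}

Indeed, \eqref{eq:Leibniz} gives the Leibniz rule, and the Jacobiator
is the cyclic sum of \(\Ass(a,b,c)-\Ass(b,a,c)\).

Now let \((A,\rho)\) be the anchored bundle of the introduction. For a
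smooth map \(F\) between vector spaces and a vector field \(X\) on its
domain, \(D_XF=dF(X)\) denotes the directional derivative. Following
\cite{DHKQ}, define \(\Lambda_a(x)\in\operatorname{End}(V)\) by
\[
\Lambda_a(x)v=a_x(x,\ldots,x,v),
\]
so that \(\Lambda_a(x)x=\rho(a)(x)\), and set
\begin{equation}\label{eq:product}
\begin{aligned}
(a\tr b)_x(v_1,\ldots,v_k)
={}&(D_{\rho(a)}b)_x(v_1,\ldots,v_k)\\
&+\sum_{i=1}^k b_x(v_1,\ldots,\Lambda_a(x)v_i,\ldots,v_k).
\end{aligned}
\end{equation}
The right side is smooth in \(x\) and is symmetric and multilinear in
the \(v_i\). So \(a\tr b\) is a section of \(A\), and it depends
\(\R\)-bilinearly on \(a\) and \(b\).

\begin{thm}[{\cite[Theorem 2.3]{DHKQ}}]\label{thm:Main}
For all \(n,k\geq1\), the product \eqref{eq:product} makes
\((A,\rho)\) a left-symmetric algebroid.
\end{thm}

\subsection{Lifting sections to vector fields}\label{sec:lift}

Write \(z=(z_0,\ldots,z_k)\) for a point of \(V^{k+1}\). We regard a
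section \(a\) as a map \(V^{k+1}\to V\), and attach to it a vector
field \(\widehat a\) on \(V^{k+1}\), by
\[
a(z)=a_{z_0}(z_1,\ldots,z_k),
\qquad
\widehat a(z)=\bigl(\Lambda_a(z_0)z_0,\ldots,\Lambda_a(z_0)z_k\bigr).
\]
Differentiate \(b\) along \(\widehat a\). The variable \(z_0\)
contributes the first term of \eqref{eq:product}. Since \(b\) is
linear in each of \(z_1,\ldots,z_k\), these variables contribute the
sum. Hence
\begin{equation}\label{eq:derivative}
a\tr b=D_{\widehat a}\,b .
\end{equation}

\begin{lemma}\label{lem:lift}
Any two sections \(a,b\) of \(A\) satisfy
\(\widehat{a\tr b}=D_{\widehat a}\,\widehat b\).
\end{lemma}

\begin{proof}
For \(0\leq i\leq k\), let \(\pi_i\) be the linear map
\(z\mapsto(z_0,\ldots,z_0,z_i)\) from \(V^{k+1}\) to itself. By
definition, the \(i\)-th component of \(\widehat b\) is
\(b\circ\pi_i\). Also
\(\pi_i\widehat a(z)=\widehat a(\pi_iz)\), because both sides equal
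\((Lz_0,\ldots,Lz_0,Lz_i)\) with \(L=\Lambda_a(z_0)\). By the chain
rule and \eqref{eq:derivative},
\[
D_{\widehat a}(b\circ\pi_i)(z)
=db_{\pi_iz}\bigl(\pi_i\widehat a(z)\bigr)
=db_{\pi_iz}\bigl(\widehat a(\pi_iz)\bigr)
=(a\tr b)(\pi_iz).
\]
The two ends are the \(i\)-th components of
\(D_{\widehat a}\widehat b\) and \(\widehat{a\tr b}\) at \(z\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}\label{sec:proof}

\begin{proof}
Regard \(f\in C^\infty(V)\) as a function of \(z_0\). Then
\(\widehat{fa}=f\widehat a\) and \(D_{\widehat a}f=\rho(a)[f]\), so
\eqref{eq:Leibniz} follows from \eqref{eq:derivative}.

Let \(d^2c\) be the Hessian of \(c\colon V^{k+1}\to V\).
Differentiating \(b\tr c=dc(\widehat b)\) along \(\widehat a\) and
using Lemma~\ref{lem:lift}, we get
\[
a\tr(b\tr c)
=d^2c(\widehat a,\widehat b)+dc\bigl(D_{\widehat a}\widehat b\bigr)
=d^2c(\widehat a,\widehat b)+(a\tr b)\tr c .
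\]
Thus \(\Ass(a,b,c)=-d^2c(\widehat a,\widehat b)\), which is symmetric
in \(a\) and \(b\).
\end{proof}

\subsection{The image of the anchor}

For completeness we include the standard argument, also given in
\cite{DHKQ}, that identifies the foliation of \(A\). A subscript \(c\)
indicates compact support.

\begin{propn}\label{propn:image}
We have \(\rho(\Gamma(U,A))=\mathcal F_k(U)\) for each open set
\(U\subseteq V\), and
\(\rho(\Gamma_c(A))=\mathcal F_k(V)\cap\mathfrak X_c(V)\).
\end{propn}

\begin{proof}
Polarizing the homogeneous polynomial vector fields
\(x^\alpha\partial_j\) of degree \(k\) gives a constant frame of
\(A\), and \(\rho\) sends this frame to the generators
\(x^\alpha\partial_j\) of \(\mathcal F_k\). So \(\rho\) takes values in
\(\mathcal F_k\), and each \(X\in\mathcal F_k(U)\) has a preimage near
each point of \(U\). As \(\rho\) is \(C^\infty\)-linear, a partition of
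unity glues these to a preimage on \(U\). If \(X\) has compact
support, we may multiply the preimage by a compactly supported
function equal to \(1\) on \(\operatorname{supp}X\). Conversely,
\(\rho\) does not enlarge supports.
\end{proof}

Theorem~\ref{thm:Main} and Propositions~\ref{propn:Lie}
and~\ref{propn:image} now answer the Question.

\begin{cor}[{\cite[Corollary 2.7]{DHKQ}}]
For all \(n,k\geq1\), the bundle \(S^kT^*V\otimes TV\) is a Lie
algebroid of rank \(n\binom{n+k-1}{k}\) with anchor image
\(\mathcal F_k\).
\end{cor}

\begin{remark}
Written out in components, Lemma~\ref{lem:lift} says that
\[
\rho(a\tr b)=D_{\rho(a)}\rho(b),
\qquad
\Lambda_{a\tr b}=D_{\rho(a)}\Lambda_b+\Lambda_b\circ\Lambda_a .
\]
Both identities appear in \cite{DHKQ}, where they are obtained by
separate tensor expansions; the second is their Lemma~2.4. Here they
are one instance of the chain rule. The commutator identities of
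\cite[Lemma 2.5]{DHKQ} and the curvature computation are not needed.
\end{remark}

\section{Example: An associator in the quadratic case}

Take \(n=k=2\). Let \(e_1,e_2\) be the standard basis of \(\R^2\), and
write \(z_i=(x_i,y_i)\) for \(i=0,1,2\). The sections
\[
a=y_1y_2\,e_1,
\qquad
b=x_1x_2\,e_2,
\qquad
c=\tfrac12(x_1y_2+y_1x_2)\,e_1
\]
have anchors \(y^2\partial_x\), \(x^2\partial_y\), and
\(xy\,\partial_x\). The first two lift to
\[
\widehat a=y_0\sum_{i=0}^2y_i\,\partial_{x_i},
\qquad
\widehat b=x_0\sum_{i=0}^2x_i\,\partial_{y_i}.
\]
By \eqref{eq:derivative},
\[
a\tr b=y_0(x_1y_2+y_1x_2)\,e_2,
\qquad
b\tr c=x_0x_1x_2\,e_1 ,
\]
and a second differentiation gives
\[
\begin{aligned}
(a\tr b)\tr c&=y_0^2x_1x_2\,e_1+x_0y_0\,c,\\
a\tr(b\tr c)&=y_0^2x_1x_2\,e_1+2x_0y_0\,c .
\end{aligned}
\]
Hence \(\Ass(a,b,c)=-x_0y_0\,c\). This agrees with the Hessian
formula, since
\[
d^2c(\widehat a,\widehat b)
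=\tfrac12\bigl(y_0y_1\cdot x_0x_2+x_0x_1\cdot y_0y_2\bigr)e_1
=x_0y_0\,c .
\]

\end{document}
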